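\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\bs}{\backslash}
\newcommand{\new}{\mathrm{new}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
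\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}
\title{Counting ramified supercuspidal newforms by Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Knightly and Martin for the number of newforms with
prescribed supercuspidal components of odd conductor exponent. The count reduces to the dimension of
one space of vector-valued cusp forms, and the only secondary term in its Riemann--Roch formula
comes from the fixed points of an Atkin--Lehner involution. The proof uses no trace formula
and no Galois conjugation. It also covers weight $2$, removes a restriction at the prime $3$,
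makes the formula explicit in all cases, and corrects two of its tabulated constants.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The dimension of the space $S_k(N)$ of cusp forms of weight $k$ on $\Gamma_0(N)$ can be read off
from the area, the elliptic points and the cusps of $X_0(N)$. A newform also has a local component
$\pi_p$ at each prime $p$, which is a representation of $\PGL_2(\Q_p)$, and a finer problem is
to count the newforms for which some of the $\pi_p$ are given in advance.

For squarefree level this amounts to prescribing Atkin--Lehner signs, and it was solved by
Martin \cite{M18}, who later treated a single local or global sign in general level
\cite{M23,M25}. Knightly \cite{K} handled supercuspidals of conductor $p^2$ and $p^3$ by evaluating
orbital integrals. Knightly and Martin \cite{KM} then combined these works with a study of Galois
orbits to reach the supercuspidals of conductor $p^{2r+1}$, which are called ramified. They found
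that the count differs from its expected value by a term which, in the cases they evaluated,
does not depend on $r$.

Here we derive their theorem from the area, the elliptic points and the cusps of a single
modular curve. The curve does not depend on the prescribed representations or on their
conductor exponents. These enter only through a vector bundle on it.

\subsection{Main result}

Let $T\ge5$ be odd and squarefree, let $M\ge1$ be prime to $T$, and put
\[N=M\prod_{p|T}p^{2r_p+1}\qquad(r_p\ge1).\]
Let $\pi_T=(\pi_p)_{p|T}$ be a tuple in which $\pi_p$ is a supercuspidal representation of
$\PGL_2(\Q_p)$ of conductor $p^{2r_p+1}$. Write $\e_p$ for the root number of $\pi_p$, and $E_p$
for the ramified quadratic extension of $\Q_p$ in its inducing data (see \S\ref{local}). Set
$\e_{\pi_T}=\prod_{p|T}\e_p$. Let $\Delta(\pi_T)=1$ if $E_p\cong\Q_p(\sqrt{-T})$ for every
$p\mid T$, and $\Delta(\pi_T)=0$ if not. The newforms in $S_k(N)$ whose components at the primes
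dividing $T$ are the $\pi_p$ span a space $S_k^\new(N;\pi_T)$.

Define multiplicative functions $\psi^\new$ and $\kappa_{-T}$, the second on odd integers prime to $T$, by
\[
\psi^\new(\ell^a)=\begin{cases}\ell-1&a=1\\ \ell^2-\ell-1&a=2\\
\ell^{a-3}(\ell-1)(\ell^2-1)&a\ge3,\end{cases}
\qquad
\kappa_{-T}(\ell^a)=\begin{cases}\leg{-T}{\ell}-1&a=1\\ -\leg{-T}{\ell}&a=2\\ 0&a\ge3\end{cases}
\]
for $\ell$ prime. Let $h(-T)$ be the class number of $\Q(\sqrt{-T})$, and let $b_{T,e}$ be as follows.

\begin{center}
\begin{tabular}{r|rrr}
$e$&$T\equiv1\bmod4$&$T\equiv3\bmod8$&$T\equiv7\bmod8$\\ \hline
$0$&$1/2$&$2$&$1$\\
$1,2$&$-1/2$&$-1$&$0$\\
$3$&$1/2$&$-3$&$0$\\
$4$&$0$&$3$&$-1$\\
$\ge5$&$0$&$0$&$0$
\end{tabular}
\end{center}

\begin{theorem}\label{dim}
Let $k\ge2$ be even, and let $W_T=\prod_{p|T}W_p$ be the Atkin--Lehner operator at $T$ in level $N$. Then
\begin{equation}\label{main}
\dim S_k^\new(N;\pi_T)=\frac{k-1}{12}\psi^\new(M)\prod_{p|T}\frac{p^2-1}2p^{r_p-1}
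+\Delta(\pi_T)\e_{\pi_T}\frac{\tr(W_T|S_k^\new(N))}{\prod_{p|T}(p-1)p^{r_p-1}}.
\end{equation}
Moreover, if $M=2^eM'$ with $M'$ odd, then
\begin{equation}\label{explicit}
\frac{\tr(W_T|S_k^\new(N))}{\prod_{p|T}(p-1)p^{r_p-1}}=(-1)^{k/2}\,b_{T,e}\,\kappa_{-T}(M')\,h(-T).
\end{equation}
\end{theorem}

\begin{remark}
(a) Theorem 1.1 of \cite{KM} assumes that $k\ge4$, and that $r_3=1$ if $3\mid T$. It consists of
\eqref{main} and of the two formulas obtained by inserting \eqref{explicit} when $M=1$ or $T$ is
prime. For $M=1$, the resulting sign $(-1)^{k/2}\e_{\pi_T}$ is the product of all the local root
numbers, so it is the global root number of the forms being counted.

(b) The two nonzero entries in the row $e=4$ are printed in \cite{KM} as $3/2$ and $-1/2$.
Those values cannot be right, since they give dimensions which are not integers (see the appendix).
The rest of the statement there is unchanged.
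\end{remark}

In \S\ref{local} we write $\pi_p$ as an induced representation from the normalizer of an Iwahori
subgroup, and compute a few traces of the inducing representation. In \S\ref{global} we insert
these into the Riemann--Roch formula and count the elliptic points that contribute.

\subsection{Relation to the earlier proof}

The proof in \cite{KM} starts from the simple trace formula of \cite{K}, with Carayol's formal
degrees in the main term. Its elliptic term is found indirectly. The local Langlands
correspondence, the structure of certain unit groups, and Galois conjugation of automorphic
representations are used to show that this term is constant on suitable families of tuples.
Its value is then recovered from the Atkin--Lehner trace formulas of \cite{M23,M25}.

We need none of these steps, because we compute the secondary term directly. The inducing
subgroup of $\pi_p$ has a pro-$p$ subgroup of index two. By Sylow's theorem, its nontrivial
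elements of order prime to $p$ form a single conjugacy class of involutions, and the inducing
character takes the value $\e_p$ on that class. This accounts for $\Delta(\pi_T)$, for
$\e_{\pi_T}$, and for the independence of the $r_p$. The trace of $W_T$ comes out as a consequence.

What we take from the literature is the classification of the $\pi_p$, the standard theory of
newforms, the Riemann--Roch theorem for curves, and the class number of a quadratic order of
conductor $2$.

\begin{example}
Take $k=2$ and $N=125$, so that $b_{5,0}\,h(-5)=1$. The four $\pi_5$ with
$E_5\not\cong\Q_5(\sqrt{-5})$ occur once each. Of the other four, the two with $\e_5=-1$ occur twice
each, and the two with $\e_5=1$ do not occur. The total is $8$, the genus of $X_0(125)$.
\end{example}

\subsection{Other related work}

The closest precedent for the method is Weinstein's paper \cite{W}, which counts forms of a given
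inertial type by finding the multiplicity of a representation of $\GL_2(\widehat\Z)$ in a space of
cusp forms. That idea goes back to Hecke and to Chevalley and Weil. A representation of
$\GL_2(\Z_p)$ cannot separate $\pi_p$ from its unramified quadratic twist, so it does not detect $\e_p$.
We therefore use the normalizer of the Iwahori subgroup, as Loeffler and Weinstein do in their
algorithm for local components \cite{LW}.

The local facts in \S\ref{local} are known in other forms, and we include short proofs. For the
traces, compare \cite[Lemma 2.2]{W} and \cite[\S3.3]{LW}. For the unipotent elements see
\cite[Theorem 3]{C2}, and for the root number see \cite[\S2]{KM}, where it is also read off from the
new vector. Counting fixed points of Atkin--Lehner involutions by class numbers is classical
\cite{O}, as is the language of quadratic forms in which we do it \cite[\S I.1]{GKZ}.

\section{Supercuspidal representations of odd conductor exponent}\label{local}

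In this section $p$ is an odd prime, $r\ge1$, and $G=\PGL_2(\Q_p)$. We use the same letter for a
matrix and its image in $G$. For a uniformizer $\varpi$ of $\Q_p$, put
\[
\fA=\mat{\Z_p}{\Z_p}{p\Z_p}{\Z_p},\qquad w=w_\varpi=\mat01\varpi0,\qquad s=\mat{-1}001,
\qquad P=w\fA=\fA w.
\]
Let $I$ and $U^n$ $(n\ge1)$ be the images in $G$ of $\fA^\times$ and $1+P^n$, and let $K=I\cup wI$.
These groups do not depend on $\varpi$. The group $K$ is compact and open, and each $U^n$ is a
normal pro-$p$ subgroup of it. For $a\in\Z_p^\times$, the elements $w_\varpi$ and $w_{a^2\varpi}$
of $K$ are conjugate under $\smat a001$.

Identify $E=\Q_p(\sqrt\varpi)$ with $\Q_p[w]$, and let $\mathfrak o_E$ and $\p_E$ be its ring of
integers and maximal ideal. Let $J\subset K$ be the image of $E^\times(1+P^r)$. Since $E^\times$ is
generated by $w$, $\Q_p^\times$ and $1+\p_E$, we have
\begin{equation}\label{J}
J=J^1\rtimes\{1,w\},\qquad\text{where $J^1=J\cap I\subset U^1$ is a pro-$p$ group.}
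\end{equation}

We use the following case of Kutzko's classification \cite{Ku}; see \cite[\S\S19, 20.2, 25.2]{BH}
for this form of it, and \cite[\S1]{Sch} for the first sentence.

\begin{theorem}\label{class}
Every irreducible admissible representation of $G$ of conductor $p^{2r+1}$ is supercuspidal.
These representations correspond bijectively to the pairs $(E,\{\theta,\theta^{-1}\})$, where $E$ is
one of the two ramified quadratic extensions of $\Q_p$, and $\theta$ is a character of
$E^\times/\Q_p^\times$ which is trivial on $1+\p_E^{2r}$ but not on $1+\p_E^{2r-1}$.
The representation attached to such a pair is $\cInd_J^G\lambda$, for a character $\lambda$ of $J$ which
extends $\theta$ and is trivial on $U^{2r}$.
\end{theorem}

Fix $\pi=\cInd_J^G\lambda$ as in the theorem. Its root number $\e$ is the eigenvalue of the
Atkin--Lehner element on its new vector \cite[Theorem 3.2.2]{Sch}.

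\begin{lemma}\label{sign}
We have $\e=\lambda(w)$. Each of the two fields $E$ is attached to $(p-1)p^{r-1}$ representations of
conductor $p^{2r+1}$, and half of these have each root number.
\end{lemma}

\begin{proof}
Let $D$ be the diagonal subgroup of $I$, and let $L=DU^{2r}$. As $P^{2r}=p^r\fA$, conjugation by
$\smat100{p^r}$ carries $L$ to $K_0(p^{2r+1})$ and $w$ to an Atkin--Lehner element. So $w$ acts by
$\e$ on $\pi^L$. The pro-$p$ group $J\cap D$ is inverted by $w\in J$, so $\lambda$ is trivial on it,
and hence on $J\cap L=(J\cap D)U^{2r}$. Thus $\phi(jl)=\lambda(j)$ defines a vector $\phi\in\pi^L$
supported on $JL$, and $\e=(\pi(w)\phi)(1)=\lambda(w)$.

The group $E^\times/\Q_p^\times(1+\p_E^n)$ has order $2p^{\lfloor n/2\rfloor}$, so there are
$2p^r-2p^{r-1}$ characters $\theta$. Each has order divisible by $p$, so $\theta\ne\theta^{-1}$.
Multiplying $\theta$ by the unramified quadratic character of $E^\times$ changes the sign of $\theta(w)=\e$.
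\end{proof}

Now let $\Lambda=\Ind_J^K\lambda$, so that $\pi=\cInd_K^G\Lambda$. This representation of $K$ has finite image, and
\begin{equation}\label{dimL}
\dim\Lambda=[K:J]=\frac{|(\fA/P^r)^\times|}{|(\mathfrak o_E/\p_E^r)^\times|}
=\frac{(p-1)^2p^{2r-2}}{(p-1)p^{r-1}}=(p-1)p^{r-1}.
\end{equation}
The next two results will control the elliptic points and the cusps respectively.

\begin{proposition}\label{trace}
Let $\g\ne1$ be an element of $K$ of finite order prime to $p$. Then
\[
\tr\Lambda(\g)=\begin{cases}2\e&\text{if $\g$ is conjugate to $w$ in $K$}\\0&\text{otherwise.}\end{cases}
\]
If $\g$ is represented by a matrix whose square is a uniformizer $\varpi'$ of $\Q_p$, then the first
case occurs exactly when $\Q_p(\sqrt{\varpi'})\cong E$.
\end{proposition}

\begin{proof}
The trace is the sum of $\lambda(x^{-1}\g x)$ over the cosets $xJ\subset K$ with $x^{-1}\g x\in J$.
By \eqref{J}, such an element $x^{-1}\g x$ has order $2$ and generates a Sylow $2$-subgroup of the
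profinite group $J$. It is therefore conjugate to $w$ in $J$. So the trace vanishes unless
$\g$ is conjugate to $w$, and for $\g=w$ the cosets in the sum are those which meet the centralizer
of $w$. A matrix $x$ centralizes $w$ in $G$ if and only if $xwx^{-1}=\pm w$, that is,
$x\in E^\times\cup sE^\times$. The involution $s$ lies in $I$, so by \eqref{J} it is not in $J$.
Hence there are two cosets, and each contributes $\lambda(w)=\e$.

For the last statement, the matrix is $\g=\smat abc{-a}\in w\fA^\times$, so $b\in\Z_p^\times$ and
$p\mid a$. Then $x=\smat b0{-a}1$ lies in $\fA^\times$ and $x^{-1}\g x=w_{\varpi'}$. We have seen that this is
conjugate to $w_\varpi$ if $\varpi'/\varpi$ is a square. The converse follows by taking determinants.
\end{proof}

\begin{lemma}\label{unip}
Let $V\subset G$ be the group of unipotent elements fixing a point $\xi\in\PP^1(\Q_p)$. Every element
of $K\cap V$ is conjugate in $K$ to its inverse, and no nonzero linear form on $\Lambda$ is
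invariant under $K\cap V$.
\end{lemma}

\begin{proof}
The group $K$ is transitive on $\PP^1(\Q_p)$, since it contains the translations by $\Z_p$ and $w$
exchanges $\Z_p$ with its complement. So we may take $\xi=\infty$, and then $s$ inverts $V$.
If $l\ne0$ were an invariant linear form, then $\phi\mapsto\int_Vl(\phi(v))\,dv$ would be a
$V$-invariant linear form on $\pi=\cInd_K^G\Lambda$, nonzero on the functions supported in $K$.
This is impossible because $\pi$ is supercuspidal.
\end{proof}

\section{Dimension formulas}\label{global}

\subsection{Vector-valued cusp forms}

Let $\Gamma\subset\PGL_2(\R)^+$ be a discrete group for which $\Gamma\bs\HH$ has finite
hyperbolic area $\vol(\Gamma)$. Let $\rho$ be an $n$-dimensional representation of $\Gamma$ with finite
image. We write $S_k(\Gamma,\rho)$ for the space of holomorphic functions $F$ from $\HH$ to the
space of $\rho$ which vanish at the cusps and satisfy
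\[F(\g z)\,\g'(z)^{k/2}=\rho(\g)F(z)\qquad(\g\in\Gamma).\]
At a cusp $\xi$, let $u_\xi$ be the positive generator of the stabilizer, and write the
eigenvalues of $\rho(u_\xi)$ as $\exp(2\pi i\alpha_{\xi,j})$ with $0<\alpha_{\xi,j}\le1$.
The dimension formula below is standard (see \cite[\S7]{B} or \cite{F}). We recall its derivation
in order to fix the normalizations.

\begin{lemma}\label{RR}
If $k\ge2$ is even and $\rho$ has no nonzero invariant vector, then
\[
\dim S_k(\Gamma,\rho)=\frac{k-1}{4\pi}\vol(\Gamma)\,n
+\sum_{z}\frac1{|\Gamma_z|}\sum_{1\ne\g\in\Gamma_z}\frac{\g'(z)^{-k/2}}{1-\g'(z)^{-1}}\tr\rho(\g)
+\sum_{\xi}\sum_{j=1}^n\Bigl(\frac12-\alpha_{\xi,j}\Bigr),
\]
where $z$ and $\xi$ run over the elliptic points and the cusps modulo $\Gamma$.
\end{lemma}

\begin{proof}
Let $X$ be the compactification of $\Gamma\bs\HH$, of genus $g$. The forms $F(z)\,dz^{k/2}$ are the
sections of a vector bundle $\mathcal V$ of rank $n$ on $X$. At a cusp with parameter $q$, a
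local basis is given by $F=q^{\alpha_{\xi,j}}v_j$, for eigenvectors $v_j$ of $\rho(u_\xi)$.
At an elliptic point $z$ of order $m=m_z$, choose a coordinate $y$ on $\HH$ in which a generator $\g$
of $\Gamma_z$ is $y\mapsto\zeta y$, with $\zeta=\exp(2\pi i/m)$. A local basis is then
$y^{a_{z,j}}v_j\,dy^{k/2}$, where $\zeta^{-k/2}\rho(\g)v_j=\zeta^{a_{z,j}}v_j$ and $0\le a_{z,j}<m$.

The determinant of $n$ independent meromorphic sections is a scalar form of weight $kn$. The valence
formula for this form, and the Gauss--Bonnet formula, give
\[
\deg\mathcal V=\frac{kn\vol(\Gamma)}{4\pi}-\sum_{z,j}\frac{a_{z,j}}{m_z}-\sum_{\xi,j}\alpha_{\xi,j},
\qquad
1-g=-\frac{\vol(\Gamma)}{4\pi}+\sum_z\frac{m_z-1}{2m_z}+\sum_\xi\frac12.
\]
By Serre duality, $H^1(X,\mathcal V)$ is dual to the space of holomorphic modular forms of weight $2-k$
for $\rho^\vee$. The coordinates of such a form are modular forms on $\ker\rho$, so the form is
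zero if $k>2$ and is an invariant constant if $k=2$. Hence $H^1=0$, and Riemann--Roch gives
$\dim S_k(\Gamma,\rho)=\deg\mathcal V+n(1-g)$. It remains to use the identity
$\frac{m-1}2-a=\sum_{i=1}^{m-1}\zeta^{ia}/(1-\zeta^{-i})$, valid for $0\le a<m$.
\end{proof}

\subsection{Reduction to one modular curve}

Return to the setting of Theorem \ref{dim}. Let $G=\PGL_2$, and let $t$ be the number of primes
dividing $T$. For each such prime, write $I_p$, $K_p$, $\Lambda_p$ for the objects attached to $\pi_p$
in \S\ref{local}. Put
\[
K^T=\prod_{\ell\nmid T}K_0(\ell^{v_\ell(M)}),\qquad K=K^T\prod_{p|T}K_p\subset G(\A_\fin),
\qquad \Gamma=G(\Q)^+\cap K.
\]
Regard $\Lambda=\bigotimes_{p|T}\Lambda_p$ as a representation of $K$ trivial on $K^T$, and let $\rho$
be the restriction to $\Gamma$ of its dual $\Lambda^\vee$.

Represent each element of $\Gamma$ by a primitive integer matrix. The local conditions
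say that this matrix has determinant $d$ for some $d\mid T$, and lies in $\smat{d\Z}{\Z}{TM\Z}{d\Z}$.
Here $p\mid d$ exactly when the element is outside $I_p$. Thus $\Gamma$ is the group generated by $\Gamma_0(TM)$
and its Atkin--Lehner involutions at the primes dividing $T$ \cite{AL}. It contains
$\Gamma_0(TM)/\{\pm1\}$ as a normal subgroup of index $2^t$, so
\begin{equation}\label{vol}
\vol(\Gamma)=\frac\pi3\,\psi(M)\prod_{p|T}\frac{p+1}2,\qquad\text{where }\psi(M)=M\prod_{\ell|M}\Bigl(1+\frac1\ell\Bigr).
\end{equation}

\begin{proposition}\label{frob}
Let $N_T=N/M$, and let $\sigma_0$ be the number-of-divisors function. Then
\[\dim S_k(\Gamma,\rho)=\sum_{d|M}\sigma_0(M/d)\dim S_k^\new(dN_T;\pi_T).\]
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the space of functions $\phi(z,g)$ on $\HH\times G(\A_\fin)$ which are right invariant
under some open subgroup, satisfy $\phi(\g z,\g g)\g'(z)^{k/2}=\phi(z,g)$ for $\g\in G(\Q)^+$, and
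are holomorphic cusp forms in $z$. Under right translation, $\mathcal S$ is the direct sum of the
representations $\bigotimes_\ell\pi_{f,\ell}$, where $f$ runs over the newforms of weight $k$, trivial
character and any level \cite[\S5]{G}. Frobenius reciprocity for compact induction gives
\[
\Hom_{\prod_{p|T}G(\Q_p)}\Bigl(\bigotimes_{p|T}\pi_p,\ \mathcal S^{K^T}\Bigr)\cong\Hom_K(\Lambda,\mathcal S).
\]
A newform $f$ contributes to the left side exactly when $\pi_{f,p}\cong\pi_p$ for all $p\mid T$ and its
level is $dN_T$ with $d\mid M$. It then contributes the dimension of the $K^T$-fixed vectors in
$\bigotimes_{\ell\nmid T}\pi_{f,\ell}$, which is $\sigma_0(M/d)$ \cite{C1}.

An element of the right side is a $\Lambda^\vee$-valued function $\Phi$ with coordinates in $\mathcal S$
such that $\Phi(z,gx)=\Lambda^\vee(x)^{-1}\Phi(z,g)$ for $x\in K$. By strong approximation
$G(\A_\fin)=G(\Q)^+K$, so $\Phi\mapsto\Phi(\cdot,1)$ is an isomorphism onto $S_k(\Gamma,\rho)$.
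\end{proof}

The involutions in $\Gamma$ of determinant $T$ are represented, once each, by the integer matrices
\begin{equation}\label{inv}
\g=\mat{-B}{-C}AB,\qquad AC-B^2=T,\quad A>0,\quad TM\mid A.
\end{equation}
(These conditions force $T\mid B$, as $T$ is squarefree.) Let $\nu(M)$ be the number of
$\Gamma_0(TM)$-orbits of points of $\HH$ fixed by such a matrix.

\begin{proposition}\label{full}
For even $k\ge2$,
\[
\dim S_k(\Gamma,\rho)=\frac{k-1}{12}\psi(M)\prod_{p|T}\frac{p^2-1}2p^{r_p-1}
+(-1)^{k/2}\Delta(\pi_T)\e_{\pi_T}\frac{\nu(M)}2.
\]
\end{proposition}

\begin{proof}
We evaluate the three terms of Lemma \ref{RR}. The first is given by \eqref{dimL} and \eqref{vol}.

\emph{Cusps.} Write $u_\xi=1+Y$ with $Y^2=0$. This matrix has determinant $1$, so it lies in
$\Gamma_0(TM)$. For $p\mid T$ we have $1+Y/p\notin K_p$, since otherwise $u_\xi$ would be a $p$-th power in
$\Gamma$. So the unipotent elements of $K_p$ fixing $\xi$ form the group $1+\Z_pY$. The powers of
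$u_\xi$ are dense in $\prod_{p|T}(1+\Z_pY)$, and Lemma \ref{unip} therefore shows that $1$ is not an
eigenvalue of $\rho(u_\xi)$. In particular $\rho$ has no invariant vector, and Lemma \ref{RR} applies.
Lemma \ref{unip} also shows that $\rho(u_\xi)$ is conjugate to its inverse. Hence the $\alpha_{\xi,j}$
are permuted by $\alpha\mapsto1-\alpha$, and each cusp contributes $0$.

\emph{Elliptic points.} For an elliptic point $z$, the map $\g\mapsto\g'(z)$ embeds $\Gamma_z$ in the
roots of unity of the quadratic field $\Q(z)$. Let $1\ne\g\in\Gamma_z$, and suppose that
$\tr\rho(\g)=\prod_{p|T}\tr\Lambda_p(\g^{-1})$ is nonzero. The order of $\g$ divides $4$ or $6$, and
$T$ has a prime factor $p\ge5$. Proposition \ref{trace} at that prime shows that $\g$ has order $2$.
The proposition now applies at every $p\mid T$, and shows that $\g\notin I_p$. So $\g$ is of the form
\eqref{inv}.

Conversely, a matrix \eqref{inv} has square $-T$, so Proposition \ref{trace} gives
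$\tr\rho(\g)=2^t\Delta(\pi_T)\e_{\pi_T}$. Its fixed point $z$ generates $\Q(\sqrt{-T})$, whose only
roots of unity are $\pm1$. Thus $\Gamma_z=\{1,\g\}$, and the $\Gamma$-orbit of $z$ splits into
$2^{t-1}$ orbits under $\Gamma_0(TM)$. The elliptic term is therefore
\[
\frac{\nu(M)}{2^{t-1}}\cdot\frac12\cdot\frac{(-1)^{k/2}}2\cdot2^t\Delta(\pi_T)\e_{\pi_T}.\qedhere
\]
\end{proof}

\subsection{Counting the fixed points}

For a function $f$ on the positive integers prime to $T$, let $f^\new=\mu*\mu*f$, where $\mu$ is the
M\"obius function and $*$ is Dirichlet convolution. This operation inverts convolution with $\sigma_0$.
It takes the second difference $f(\ell^a)-2f(\ell^{a-1})+f(\ell^{a-2})$ at each prime $\ell$, omitting terms
with negative exponent. Applied to $\psi$, it gives the function $\psi^\new$ of the introduction.

\begin{lemma}\label{count}
If $M=2^eM'$ with $M'$ odd, then $\nu^\new(M)=2\,b_{T,e}\,\kappa_{-T}(M')\,h(-T)$.
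\end{lemma}

\begin{proof}
The fixed point of \eqref{inv} is the root in $\HH$ of $Q(z,1)$, where $Q=Ax^2+2Bxy+Cy^2$. So $\nu(M)$
counts the $\Gamma_0(TM)$-classes of positive definite integral forms of discriminant $-4T$,
primitive or not, whose first coefficient is divisible by $TM$. A form of this discriminant has
stabilizer $\{\pm1\}$ in $\SL_2(\Z)$. The first column identifies $\SL_2(\Z)/\Gamma_0(TM)$ with
$\PP^1(\Z/TM)$, and the first coefficient of $Q\circ g$ is the value of $Q$ on the first column of $g$. Hence
\[\nu(M)=\sum_Qn_Q(TM),\]
where $Q$ runs over the $\SL_2(\Z)$-classes of positive definite forms of discriminant $-4T$, and
$n_Q(m)$ is the number of zeros of $Q$ on $\PP^1(\Z/m)$. Each $n_Q$ is multiplicative.

If $p\mid T$, then $Q$ has rank one modulo $p$, so $n_Q(p)=1$. If $\ell\nmid2T$, Hensel's lemma gives
$n_Q(\ell^a)=1+\leg{-T}\ell$ for all $a\ge1$, and the second differences are $\kappa_{-T}(\ell^a)$.
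Since these factors do not depend on $Q$, it remains to treat $M=2^e$.

Write $h=h(-T)$. There are $h$, $3h$ or $h$ primitive classes, according as $T\equiv1\bmod4$,
$T\equiv3\bmod8$ or $T\equiv7\bmod8$ \cite[Theorem 7.24]{Cox}. For these we may take $A$ odd, and
$AQ=(Ax+By)^2+Ty^2$ shows that $n_Q(2^e)$ is the number of square roots of $-T$ modulo $2^e$.
Imprimitive classes occur only for $T\equiv3\bmod4$. They are the $h$ classes $Q=2Q'$ with $Q'$ of
discriminant $-T$. For these $n_Q(2)=3$, and for $e\ge2$ we have $n_Q(2^e)=2n_{Q'}(2^{e-1})$,
which by Hensel's lemma is $0$ if $T\equiv3\bmod8$ and $4$ if $T\equiv7\bmod8$.
We obtain the following sequences, indexed by $e\ge0$, in which the last entry repeats.
\[
\begin{array}{c|l|l}
T&\nu(2^e)/h&\nu^\new(2^e)/h\\ \hline
1\bmod4&(1,1,0,0)&(1,-1,-1,1,0,0)\\
3\bmod8&3\,(1,1,2,0)+(1,3,0,0)=(4,6,6,0)&(4,-2,-2,-6,6,0)\\
7\bmod8&(1,1,2,4)+(1,3,4,4)=(2,4,6,8)&(2,0,0,0,-2,0)
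\end{array}
\]
The last column is $2b_{T,e}$.
\end{proof}

\subsection{Proof of Theorem \ref{dim}}

Equate the expressions in Propositions \ref{frob} and \ref{full} as functions of $M$, and convolve
with $\mu*\mu$. By Lemma \ref{count},
\begin{equation}\label{last}
\dim S_k^\new(N;\pi_T)=\frac{k-1}{12}\psi^\new(M)\prod_{p|T}\frac{p^2-1}2p^{r_p-1}
+\Delta(\pi_T)\e_{\pi_T}\beta,
\end{equation}
where $\beta=(-1)^{k/2}b_{T,e}\,\kappa_{-T}(M')\,h(-T)$.

By Theorem \ref{class}, $S_k^\new(N)$ is the direct sum of the spaces $S_k^\new(N;\pi_T)$, and $W_T$
acts on each of them by $\e_{\pi_T}$. Multiply \eqref{last} by $\e_{\pi_T}$ and sum over all tuples.
Lemma \ref{sign} gives $\sum\e_{\pi_T}=0$ and $\sum\Delta(\pi_T)=\prod_{p|T}(p-1)p^{r_p-1}$, so
\[\tr(W_T|S_k^\new(N))=\beta\prod_{p|T}(p-1)p^{r_p-1}.\]
This is \eqref{explicit}, and it turns \eqref{last} into \eqref{main}.\qed

\section*{Appendix: A correction to \cite{KM}}

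The table in \cite[Theorem 1.1]{KM} has $b_{T,4}=3/2$ for $T\equiv3\bmod8$ and $b_{T,4}=-1/2$ for
$T\equiv7\bmod8$. These entries are used there only in the explicit formula for prime $T$, when
$v_2(M)=4$. One can see that they need correcting without the argument above. Take $k=4$, $T=p$,
$N=16p^3$ and $E_p=\Q_p(\sqrt{-p})$. We have $\psi^\new(16)=6$ and $h(-7)=h(-11)=1$, so the printed
values would give the dimensions $36-\frac12\e_7$ for $p=7$ and $90+\frac32\e_{11}$ for $p=11$.
By Theorem \ref{dim} the dimensions are $36-\e_7$ and $90+3\e_{11}$.

\end{document}
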